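# Optimal Disorder Correlations for Anderson Delocalization in Coupled Non-Hermitian Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** A disordered Hatano–Nelson chain coupled to a disordered Hermitian chain can recover the non-Hermitian skin effect at any disorder strength $W$, if the two potentials are correlated and the inter-chain coupling $t$ is large enough. Here we determine how large it must be. For the anti-symmetric correlation used so far, we prove that the threshold is of order $W^2$. We then construct a nonlinear correlation that leaves the uniform disorder on each chain unchanged and lowers the threshold to $W\ln W/(4g)$, where $g$ is the effective imaginary gauge field. Above it, a point gap opens and asymptotically half of all eigenstates are skin modes. This threshold is optimal, including its constant: below it, no stationary ergodic correlation, across or along the chains, opens a nontrivial point gap whose size stays finite as $W\to\infty$. If one chain may have a slightly nonuniform distribution, the threshold becomes linear in $W$.

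---

***Introduction.***—Nonreciprocal hopping allows a one-dimensional lattice to escape Anderson localization [1]. Under periodic boundary conditions (PBC), the spectrum then encloses a point gap with a nonzero winding number [2,3]. Under open boundary conditions (OBC), the eigenstates accumulate at one end, which is the non-Hermitian skin effect (NHSE) [4,5]. In the Hatano–Nelson (HN) chain, strong on-site disorder destroys both features.

Jin *et al.* [6] found a way to restore them. They coupled an HN chain to a Hermitian chain carrying the opposite random potential. Numerics and a circuit experiment showed that the NHSE returns at large coupling $t$, which they explained by a reduction of the disorder width from $W$ to about $W^2/(8t)$. The same mechanism has since been studied with a Zeeman field [7] and with asymmetric inter-chain hopping [8]. These works rely on numerics and effective models, and all obtain the effect from anti-symmetric disorder. This leaves a basic question open: for given disorder on each chain, what is the smallest coupling at which *any* correlation restores the NHSE?

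Several related results are known. In a single HN chain, the point gap is the region where the inverse localization length of the Hermitian chain is smaller than the imaginary gauge field [1,9,10]. Lyapunov-exponent criteria extend this to several bands [11,12]. In Hermitian ladders, one channel can be freed of disorder by correlating the potentials with random rung couplings [13]. Other kinds of correlated non-Hermitian disorder can also delocalize a single chain at strong disorder [14].

In this work, we answer the question for the ladder of Ref. [6], with real potentials and nonrandom couplings. We prove that anti-symmetric disorder requires $t$ of order $W^2$. We then give a correlation that needs only $t\simeq W\ln W/(4g)$, and prove a matching lower bound over all correlations. The proofs are in the Supplemental Material (SM).

***Model.***—Let $\psi_j\in\mathbb C^2$ contain the amplitudes on the HN and Hermitian chains at rung $j=1,\dots,N$. The Hamiltonian of Ref. [6] is

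$$
(H\psi)_j=A\psi_{j+1}+B\psi_{j-1}+R_j\psi_j,\qquad R_j=\begin{pmatrix}u_j&t\\ t&v_j\end{pmatrix},\tag{1}
$$

with $A=\mathrm{diag}(\gamma+\lambda,J)$, $B=\mathrm{diag}(\gamma-\lambda,J)$ and $t>0$. The potentials $u_j$ and $v_j$ are each uniform on $[-W/2,W/2]$. We assume $0<\lambda<\gamma+J$, which includes the values $\gamma=J$ and $\lambda/J=1,\,1.5$ of Ref. [6]. Define

$$
\alpha=\frac{J+\gamma+\lambda}{2},\quad \beta=\frac{J+\gamma-\lambda}{2},\quad h=\sqrt{\alpha\beta},\quad g=\frac12\ln\frac\alpha\beta .\tag{2}
$$

We measure energies in units of $\|A\|+\|B\|$ and take $W\ge2$.

Let $H(z)$ be the PBC Hamiltonian with $A\to zA$ and $B\to B/z$, for $N\geq3$. The winding number [2] is

$$
w(E)=\frac1{2\pi N}\int_0^{2\pi}d\theta\;\partial_\theta\arg\det[H(e^{i\theta})-E].\tag{3}
$$

It is defined when the determinant never vanishes. A *point gap of radius $\eta$* means a closed disk of that radius on which $w$ is defined and nonzero. Delocalization refers here to such a gap and to the accompanying skin modes.

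The eigenvalues of a rung are

$$
\varepsilon_j^\pm=\frac{u_j+v_j}2\pm\sqrt{t^2+\frac{(u_j-v_j)^2}4}.\tag{4}
$$

For $t\gg W$, the upper rung states form an HN chain with hoppings $\alpha,\beta$ and potential $\varepsilon_j\equiv\varepsilon_j^+$. Section I of the SM makes this reduction rigorous, with errors uniform in $N$. We first apply it to the correlation of Ref. [6].

**Theorem 1 (anti-symmetric disorder).** *Let $v_j=-u_j$, with the $u_j$ independent.*

*(a) Fix $0<a<1$. If $W$ is large and $t\le aW^2/(8e^2\alpha)$, then at each energy $w(E)=0$ with probability at least $1-e^{-cN}$, for some $c>0$.*

*(b) Fix $0<\sigma<(\sqrt\alpha-\sqrt\beta)^2$. There are $C,\kappa,\eta>0$ with the following property. If $t\ge\max\{W^2/(8\sigma),CW\}$, then every normalized OBC eigenstate obeys $\|\psi_j\|\le Ce^{-\kappa j}$, for every $N$ and every realization. For large $N$, $w=1$ within distance $\eta$ of every OBC eigenvalue.*

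Part (b) proves the effect reported in Ref. [6]. Part (a) shows that even its onset requires a quadratic coupling.

The quadratic cost has a geometric origin. The level curves of $\varepsilon$ in the $(u,v)$ plane are hyperbolas, and the line $v=-u$ is only tangent to one of them. We instead follow a hyperbola exactly. Set

$$
E_0=\sqrt{t^2+\frac{W^2}4},\qquad f(u)=E_0-\frac{t^2}{E_0-u},\qquad p=\frac{2(E_0-t)}{W}\le\frac W{4t}.\tag{5}
$$

The map $f$ is a decreasing involution of $[-W/2,W/2]$, with fixed point $u_0=E_0-t$. A rung with $v=f(u)$ has $\varepsilon=E_0$ exactly, and we call it *pinned*.

Because $f$ does not preserve the uniform distribution, some rungs must leave the hyperbola. We define *pinned disorder* by drawing the rungs independently as follows.

1. With probability $1-p$, draw $s$ uniformly from $[u_0,W/2]$. Take $(u,v)=(s,f(s))$ or $(f(s),s)$ with equal probability.
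2. With probability $p$, make a *defect*. Draw $\xi$ uniformly from $[0,1]$ and take $(u,v)=(q(\xi),q(1-\xi))$. Here $q$ is the quantile function of the density $(1-|f'(u)|)/(pW)$ on $[-W/2,u_0]$.

Both $u_j$ and $v_j$ are then exactly uniform (Sec. IV of the SM). Each chain, viewed alone, has the same statistics as in Ref. [6].

***Phase diagram.***—The mechanism can be seen from a simple estimate. Each defect is a barrier of height of order $W$, so the defects contribute about $p\ln W$ to the inverse localization length. Nonreciprocity prevails when this is smaller than $g$. Since $p\simeq W/(4t)$, the balance occurs at

$$
\boxed{\,t_c\simeq\frac{W\ln W}{4g}\,}\tag{6}
$$

The next two theorems establish Eq. (6) from both sides. Let $D_N$ be the number of defects among the first $N$ rungs, so that $D_N/N\to p$.

**Theorem 2 (pinned disorder).** *Fix $\tau>1/(4g)$ and $0<\kappa<g-1/(4\tau)$. For all large $W$ and all $t\ge\tau W\ln W$, the following hold almost surely.*

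*(a) For every $N$, at least $N-D_N$ of the $2N$ OBC eigenvalues, counted with multiplicity, belong to skin modes. Their normalized eigenstates obey $\|\psi_j\|\le\Lambda e^{-\kappa j}$, where $\Lambda<\infty$ depends on the realization but not on $N$ or the eigenstate.*

*(b) For large $N$, $w=1$ throughout the filled ellipse centered at $E_0$ with real and imaginary semi-axes $2h\cosh\kappa$ and $2h\sinh\kappa$.*

*If instead $u_j$ is uniform and $v_j=f(u_j)$ on every rung, then (a) and (b) hold with $D_N=0$ for any fixed $\kappa<g$ and every realization, as soon as $t\ge C(\kappa)W$. The density of $v_j$ is then uniform up to a relative error $O(W/t)$.*

**Theorem 3 (optimality).** *Fix $0<\tau<1/(4g)$ and $\eta>0$. There is $W_0$ such that the following holds for $W\ge W_0$ and $t\le\tau W\ln W$. Let $(u_j,v_j)$ be any stationary ergodic sequence in which $u_j$ and $v_j$ are each uniform on $[-W/2,W/2]$. Then almost surely, for all large $N$, there is no point gap of radius $\eta$.*

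Theorem 3 allows arbitrary correlations along the chains, including long-range and quasiperiodic ones. It rests on the fact that no correlation can bring substantially more than a fraction $1-p$ of the upper rung levels close to a common energy. The linear threshold without defects also has the optimal order (Sec. V of the SM). The three regimes are summarized below.

| Correlation | Distribution on each chain | Threshold as $W\to\infty$ |
|---|---|---|
| Anti-symmetric [6] | uniform | order $W^2$ |
| Pinned | uniform | $W\ln W/(4g)$ |
| Pinned, no defects | uniform up to $O(W/t)$ | order $W$ |

For $\gamma=\lambda=J$, Eq. (6) reads $t_c\simeq W\ln(W/J)/(2\ln3)$. Anti-symmetric disorder still has $w=0$ up to asymptotically $W^2/(12e^2J)$.

***Circuit implementation.***—In the circuit of Ref. [6], $t$ is a capacitance $C_t$, and the potentials are $u_j=-C_j^{(a)}$ and $v_j=-C_j^{(b)}$. Pinning a rung means choosing

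$$
(C_0+C_j^{(a)})(C_0+C_j^{(b)})=C_t^2,\qquad C_0=E_0 .
$$

One therefore fixes the product of the two offset capacitances rather than their sum, and no new type of component is needed. The skin modes tolerate errors in the potentials up to a fixed fraction of the hopping, independent of $W$ (Sec. IV of the SM). We report no experiment or simulation.

***Conclusion.***—We have determined the least inter-chain coupling at which correlated uniform disorder permits a point gap of finite size in an HN–Hermitian ladder. It is smaller than the anti-symmetric threshold by a factor of order $W/\ln W$, and it is attained with independent rungs.

The comparison is asymptotic in $W$, and pinning acts on one of the two bands. Theorem 3 does not exclude point gaps that shrink to zero as $W\to\infty$. Such thin gaps, the regime $\lambda\ge\gamma+J$, and higher-dimensional bilayers are natural next problems.

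---

# Supplemental Material

Throughout, $\delta=W/t$. Constants $C,c,\delta_0>0$ may depend on the hoppings and on fixed parameters such as $\eta,\sigma,\kappa,\tau$. They never depend on $W$, $t$, $N$ or the realization. For matrices, $O(\cdot)$ refers to the operator norm.

## I. Physical mechanism

### A. Winding number and convexity

We use Jensen's formula for the twisted determinant, as in Ref. [11]. Put

$$
P(z)=\det[H(z)-E],\qquad F(\mu)=\frac1N\int_0^{2\pi}\frac{d\theta}{2\pi}\ln|P(e^{\mu+i\theta})| .\tag{S1}
$$

A gauge transformation moves the whole twist to one bond, so $P$ is a Laurent polynomial in $z^N$. If $P\not\equiv0$, Jensen's formula shows that $F$ is convex and piecewise linear, with integer slopes. Kinks occur exactly at circles containing zeros of $P$. Elsewhere, $F'$ is the winding of $P$ divided by $N$. In particular, $w(E)=F'(0)$.

If $w(E)$ is nonzero or undefined, then either the right slope at $0$ is at least $1$ or the left slope is at most $-1$. Hence, for every $m>0$,

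$$
F(0)\le\max\{F(m),F(-m)\}-m .\tag{S2}
$$

This also holds trivially if $P\equiv0$. Three further facts will be used.

*Range of energies.* On $|z|=1$ the hopping has norm at most $1$. If $E$ is farther than $1$ from all $\varepsilon_j^\pm$, switching off the hopping shows that $w(E)=0$. Since $|\varepsilon_j^\pm\mp t|\le W/2$, only energies with $|\mathrm{Im}\,E|\le1$ and $|E\mp t|\le W$ matter. All OBC eigenvalues also lie in this range.

*Band symmetry.* We have $\sigma_zH(u,v;z)\sigma_z=-H(-u,-v;-z)$. Under OBC, the sign of $z$ is removed by the gauge $(-1)^j$. It therefore suffices to treat the upper band, $|E-t|\le W$.

*Moderate coupling.* Let $t\le W/\delta_0$, for any fixed $\delta_0$. On $|z|=W^{\pm1}$ we have $\|H(z)-E\|\le CW$, so $F(\pm\ln W)\le2\ln(CW)$. If $w(E)$ is nonzero or undefined, Eq. (S2) gives

$$
F(0)\le\ln W+C .\tag{S3}
$$

### B. Strong coupling

Let $\delta$ be small and $|E-t|\le W$. The normalized eigenvectors of $R_j$ are $e_j^\pm=(1,\pm1)^T/\sqrt2+O(\delta)$. Write $\rho=\max(|z|,|z|^{-1})$, and let $S$ be the cyclic shift. In the rung eigenbasis,

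$$
H(z)-E=\begin{pmatrix}M+O(\delta\rho)&O(\rho)\\ O(\rho)&-2t+O(W+\rho)\end{pmatrix},\qquad M=\mathrm{diag}(\varepsilon_j)-E+z\alpha S+z^{-1}\beta S^{-1}.
$$

For $\rho\le\sqrt{Wt}$, taking the Schur complement gives

$$
P(z)=(-2t)^N\det(1+X)\det(M+Y),\qquad \|X\|\le C\Big(\delta+\frac\rho t\Big),\quad \|Y\|\le C\Big(\delta\rho+\frac{\rho^2}t\Big).\tag{S4}
$$

A continuous factor $\det(1+X)$ with $\|X\|\le1/2$ has zero winding, and it contributes $O(\sup\|X\|)$ to $F$.

Choose $e^m=\sqrt{Wt}$. On $|z|=e^m$ we have $M+Y=z\alpha S[1+O(\sqrt\delta)]$. On $|z|=e^{-m}$ we have $M+Y=z^{-1}\beta S^{-1}[1+O(\sqrt\delta)]$. Therefore

$$
F'(m)=1,\qquad F(m)=\ln(2t\alpha)+m+O(\sqrt\delta),\qquad F(-m)=\ln(2t\beta)+m+O(\sqrt\delta).\tag{S5}
$$

Let $H_{\rm A}$ be the open Hermitian chain with hopping $h$ and potential $\varepsilon_j$. Define

$$
L_N(E)=\frac1N\ln|\det(H_{\rm A}-E)|-\ln h .
$$

**Proposition S1.** *Fix $\eta>0$. Let $\delta\le\delta_0$ and $|E-t|\le W$. Put $\tilde E=\mathrm{Re}\,E+i\max(|\mathrm{Im}\,E|,\eta)$ and $\mathcal R=C(\sqrt\delta+1/N)$.*

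*(a) If $L_N(\tilde E)<g-\mathcal R$, then $w(E)=1$.*

*(b) If $|\mathrm{Im}\,E|\ge\eta$ and $L_N(E)>g+\mathcal R$, then $w(E)=0$.*

*Proof.* On $|z|=e^{-g}$ we have $\|Y\|\le C\delta$ and $M=H_\theta-E$. Here $H_\theta$ is a Hermitian ring that differs from $H_{\rm A}$ by a matrix of rank two and norm $h$. At distance at least $\eta$ from the real axis, their characteristic polynomials thus agree in modulus within a factor $(1+h/\eta)^2$.

(a) Let $\lambda_k$ be the eigenvalues of $H_\theta$. Adding $Y$ changes each singular value by at most $\|Y\|$, so

$$
|\det(M+Y)|\le\prod_k(|\lambda_k-E|+\|Y\|)\le(1+C\delta/\eta)^N\prod_k|\lambda_k-\tilde E| .
$$

Hence $F(-g)\le\ln(2th)+L_N(\tilde E)+O(\delta+1/N)$. Since $\alpha=he^g$, the hypothesis and Eq. (S5) give $F(-g)<F(m)-m$. Convexity gives $F(m)-m\le F(0)$. The left slope at $0$ is therefore a positive integer. The right slope is at most $F'(m)=1$, so both equal $1$.

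(b) Now $\|M^{-1}\|\le1/\eta$. Moreover, $\det M$ has zero winding, because all eigenvalues of $M$ stay in one open half-plane. Thus

$$
F'(-g)=0,\qquad F(-g)=\ln(2th)+L_N(E)+O(\delta+1/N).
$$

On $[-g,m]$ the slope rises from $0$ to $1$, so there is exactly one kink. It lies at

$$
\mu_*=F(-g)-F(m)+m=L_N(E)-g+O(\sqrt\delta+1/N)>0 .
$$

Hence $F'(0)=0$. ∎

## II. Decay of the open-boundary eigenstates

Set $\chi(\sigma)=\mathrm{arcosh}(1+\sigma/2h)$. Then $\chi(\sigma)<g$ exactly when $\sigma<(\sqrt\alpha-\sqrt\beta)^2$.

Consider the recursion $h\phi_{n+1}=(s+\xi_n)\phi_n-h\phi_{n-1}$, with $\phi_0=0$ and $\phi_1=1$. Take $s\in[-2h,2h]$ and complex $\xi_n$ with $|\xi_n|\le\sigma$. In terms of Chebyshev polynomials of the second kind,

$$
\phi_{n+1}=U_n(s/2h)+\sum_{i=1}^nU_{n-i}(s/2h)\,\frac{\xi_i}h\,\phi_i .
$$

Since $|U_k(s/2h)|\le U_k(1)$, induction bounds $|\phi_n|$ by the solution with $s=2h$ and $\xi_i=\sigma$:

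$$
|\phi_{n+1}|\le U_n(1+\sigma/2h)\le(n+1)e^{n\chi(\sigma)} .\tag{S6}
$$

**Lemma S2.** *Fix $\sigma\ge0$ and $0<\kappa<g-\chi(\sigma)$, and let $\delta\le\delta_0$. Let $\psi$ be a normalized OBC eigenstate with $|E-t|\le W$. Choose $s\in[-2h,2h]$, and call rung $j$ regular if $|E-\varepsilon_j-s|\le\sigma$. If at most $D_j$ of the first $j$ rungs are irregular, then*

$$
\|\psi_j\|\le Ce^{-\kappa j}(CW)^{D_j}.\tag{S7}
$$

*Proof.* Write $\psi_j=x_je_j^++y_je_j^-$, with $\psi_0=\psi_{N+1}=0$. Since $|E-\varepsilon_j^-|\ge t$, the eigenvalue equation gives

$$
\big|\alpha x_{j+1}+\beta x_{j-1}-(E-\varepsilon_j)x_j\big|\le C\delta(|x_{j+1}|+|x_{j-1}|)+|y_{j+1}|+|y_{j-1}|,\tag{S8}
$$

$$
|y_j|\le t^{-1}\big(|x_{j+1}|+|x_{j-1}|+|y_{j+1}|+|y_{j-1}|\big).\tag{S9}
$$

Put $\nu_j=|x_j|+|x_{j-1}|+|y_{j-1}|$ and $q_j=1+|E-\varepsilon_j|\le CW$.

*Step 1: the lower band is small.* We argue backward from $j=N$. Suppose $|y_{j+1}|\le\alpha\nu_{j+1}/4$, which is true for $j=N$. In Eq. (S8), the terms containing $|x_{j+1}|$ on the right can be absorbed on the left. This gives $\nu_{j+1}\le C(q_j\nu_j+|y_j|)$. Equation (S9) then gives $|y_j|\le(C/t)(q_j\nu_j+|y_j|)$. Consequently

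$$
|y_j|\le C\delta\,\nu_j,\qquad \nu_{j+1}\le Cq_j\nu_j .\tag{S10}
$$

For small $\delta$, the first bound implies $|y_j|\le\alpha\nu_j/4$, which closes the induction.

With $\mathbf x_j=(x_j,x_{j-1})^T$, Eqs. (S8) and (S10) yield

$$
\mathbf x_{j+1}=T_j\mathbf x_j+O(\delta q_j\nu_j+|y_{j-1}|),\qquad T_j=\begin{pmatrix}(E-\varepsilon_j)/\alpha&-\beta/\alpha\\1&0\end{pmatrix}.
$$

*Step 2: an adapted norm.* Call a matrix of this form regular if its upper-left entry is $(s+\xi)/\alpha$ with $|\xi|\le\sigma$. The substitution $x_j=e^{-gj}\phi_j$ turns the associated recursion into the one above. By Eq. (S6), any product of $n$ regular matrices has norm at most $C(n+1)e^{-[g-\chi(\sigma)]n}$.

Choose $\kappa<\kappa'<g-\chi(\sigma)$. Following Ref. [15], define

$$
\|\mathbf x\|_*=\sup e^{\kappa'n}\|T^{(n)}\cdots T^{(1)}\mathbf x\|,
$$

where the supremum runs over $n\ge0$ and all regular matrices. This norm is equivalent to the Euclidean norm, uniformly in $s$. Every regular matrix satisfies $\|T\|_*\le e^{-\kappa'}$.

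*Step 3: iteration.* Let $n_j=\|\mathbf x_j\|_*+\delta^{-1/2}|y_{j-1}|$. Then $\nu_j\le Cn_j$, and Step 1 gives

$$
n_{j+1}\le\big(\|T_j\|_*+C\sqrt\delta\,q_j\big)n_j .
$$

On a regular rung $q_j\le C$, so the factor is at most $e^{-\kappa}$ for small $\delta$. On any rung it is at most $CW$. Finally, $n_1\le C$ and $\|\psi_j\|\le Cn_j$, which proves Eq. (S7). ∎

## III. Anti-symmetric disorder

*Proof of Theorem 1(a).* Put $b=-\tfrac12\ln a>0$. We first show that if $w(E)$ is nonzero or undefined, then

$$
F(0)\le\ln(W^2/4)-2-b .\tag{S11}
$$

For $\delta\le\delta_0$, Eqs. (S2) and (S5) give $F(0)\le\ln(2t\alpha)+C\sqrt{\delta_0}$. Since $2t\alpha\le aW^2/(4e^2)$, Eq. (S11) follows if $\delta_0$ is small. For $\delta>\delta_0$, it follows from Eq. (S3) once $W$ is large.

Next we bound the probability of Eq. (S11) by a fractional-moment argument, in the spirit of Ref. [16]. The polynomial $P$ has degree two in each $u_j$, and the coefficient of $\prod_ju_j^2$ is $(-1)^N$. For $0<s<1/2$ and any $\zeta_1,\zeta_2\in\mathbb C$, the Cauchy–Schwarz inequality gives

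$$
\mathbb E\,|(u-\zeta_1)(u-\zeta_2)|^{-s}\le\mathbb E\,|u|^{-2s}=\frac{(W^2/4)^{-s}}{1-2s}.
$$

Integrate over the $u_j$ one at a time, passing each time to the leading coefficient. Jensen's inequality in $\theta$ then gives

$$
\mathbb E\,e^{-sNF(0)}\le\int_0^{2\pi}\frac{d\theta}{2\pi}\,\mathbb E\,|P(e^{i\theta})|^{-s}\le\left[\frac{(W^2/4)^{-s}}{1-2s}\right]^N .
$$

By Markov's inequality, Eq. (S11) has probability at most $[e^{-s(2+b)}/(1-2s)]^N$. The bracket is smaller than $1$ for small $s$. ∎

*Proof of Theorem 1(b).* Here $\varepsilon_j\in[t,t+\sigma]$, so the spectrum of $H_{\rm A}$ lies in $[t-2h,t+\sigma+2h]$. Under OBC, the substitution $A\to e^{-g}A$, $B\to e^gB$ is a similarity transformation. The Schur complement in Eq. (S4) then places every upper-band eigenvalue $E$ within $C\delta$ of that interval.

Hence there is $s\in[-2h,2h]$ with $|E-\varepsilon_j-s|\le\sigma+C\delta$ for all $j$. Fix $\sigma<\sigma'<(\sqrt\alpha-\sqrt\beta)^2$. For small $\delta$, Lemma S2 applies with $\sigma'$ and $D_j=0$, which gives the decay.

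Choose $\eta=(\sigma'-\sigma)/4$, and let $E'$ lie within $\eta$ of $E$. For small $\delta$ we have $|\tilde E'-\varepsilon_j-s|\le\sigma'$. The determinant $h^{-N}\det(\tilde E'-H_{\rm A})$ equals $\phi_{N+1}$ for the corresponding recursion. Equation (S6) thus gives

$$
L_N(\tilde E')\le\chi(\sigma')+N^{-1}\ln(N+1).
$$

Since $\chi(\sigma')<g$, Proposition S1(a) gives $w(E')=1$ for small $\delta$ and large $N$. The lower band follows by symmetry. ∎

## IV. Pinned disorder

### A. The distribution

The identity $t^2=E_0^2-W^2/4$ gives $f(\pm W/2)=\mp W/2$. If $v=f(u)$, then $\det(R-E_0)=0$. Since $\varepsilon^-\le W/2<E_0$, it follows that $\varepsilon^+=E_0$.

We have $W/2-u_0=(1-p)W/2$. The pinned rungs therefore give $u$ the density $1/W$ on $[u_0,W/2]$, and the density $|f'(u)|/W$ on $[-W/2,u_0]$. On the latter interval,

$$
|f'(u)|=\frac{t^2}{(E_0-u)^2}\le1,\qquad \int_{-W/2}^{u_0}(1-|f'|)\,du=2u_0=pW .
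$$

The defects supply exactly the missing density. Thus $u$ is uniform, and so is $v$ by symmetry.

The defect density is decreasing, so its median is at most $(u_0-W/2)/2$. On a defect, one of $u,v$ is at most this median, and the other is at most $u_0$. Using $u_0\le W\delta/8$, we obtain for $\delta\le1/4$

$$
\varepsilon\le E_0+\frac{u+v}2\le E_0-\frac W8+\frac{3u_0}4\le E_0-\frac W{10}.\tag{S12}
$$

### B. Proof of Theorem 2

For $t\ge\tau W\ln W$, we have $\delta\to0$ as $W\to\infty$, and

$$
p\ln(CW)\le\frac1{4\tau}+o(1).\tag{S13}
$$

(a) Apply the OBC similarity transformation with $z=e^{-g}$. Split the space into the $N-D_N$ upper states of the pinned rungs and their complement.

- The first diagonal block equals $E_0+K+O(\delta)$, where $K$ is Hermitian and $\|K\|\le2h\le1$.
- For $|E-E_0|\le2$, the resolvent of the second diagonal block is $O(1/W)$, by Eq. (S12).
- The off-diagonal blocks are $O(1)$.

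Multiply the off-diagonal blocks by a parameter in $[0,1]$. For every value of this parameter, the Schur complement is invertible on the curve at distance $r_0=C(\delta+1/W)$ from the segment $E_0+[-2h,2h]$. The number of enclosed eigenvalues is therefore constant. Its value at parameter zero is $N-D_N$.

Choose $\sigma>0$ and $\kappa_1$ with $\kappa+1/(4\tau)<\kappa_1<g-\chi(\sigma)$. For large $W$ we have $r_0\le\sigma$. For each enclosed eigenvalue, a suitable $s$ then makes all pinned rungs regular. Lemma S2 gives

$$
\|\psi_j\|\le Ce^{-\kappa_1j}(CW)^{D_j}.
$$

Almost surely $D_j/j\to p$. By Eq. (S13), $p\ln(CW)<\kappa_1-\kappa$ for large $W$. Hence

$$
\Lambda=C\sup_j e^{-(\kappa_1-\kappa)j}(CW)^{D_j}
$$

is finite, which proves (a).

(b) Write $E=E_0+2h\cosh\zeta$ with $\mathrm{Re}\,\zeta\ge0$. The filled ellipse is the set $\mathrm{Re}\,\zeta\le\kappa$. Fix $\kappa<\kappa'<g-1/(4\tau)$. Choose $\eta$ so small that $\tilde E$ has $\mathrm{Re}\,\zeta\le\kappa'$ for all $E$ in the ellipse.

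Without defects,

$$
h^{-N}|\det(H_{\rm A}-\tilde E)|=|U_N(\cosh\zeta)|\le(N+1)e^{N\kappa'} .
$$

Now insert the defects one at a time. Each shifts one diagonal entry by a real $V$ with $|V|\le W$. It multiplies the determinant by $1+VG_{jj}$, where $G$ is the resolvent before the insertion and $|G_{jj}|\le1/\eta$. Therefore

$$
L_N(\tilde E)\le\kappa'+\frac{D_N}N\ln\Big(1+\frac W\eta\Big)+\frac{\ln(N+1)}N .
$$

By Eq. (S13), the limit of the right side is at most $\kappa'+1/(4\tau)+o(1)<g$. Proposition S1(a) proves (b).

If every rung is pinned, the second block in (a) contains only the lower band. Its resolvent is $O(1/t)$, so $r_0=C\delta$. Both arguments then require only small $\delta$, and they apply to every realization and any fixed $\kappa<g$. The density of $v$ is $|f'(v)|/W=[1+O(\delta)]/W$. ∎

### C. Imperfect pinning

Suppose each potential has an arbitrary real error of size at most $\sigma_1$, where $2\sigma_1<(\sqrt\alpha-\sqrt\beta)^2$. Each $\varepsilon_j$ then moves by at most $\sigma_1$. The segment in the proof of (a) widens by $\sigma_1$ at each end, and the pinned rungs are regular with $\sigma=2\sigma_1+r_0$. Theorem 2(a) therefore holds with $g$ replaced by $g-\chi(2\sigma_1)>0$.

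## V. Optimality over all correlations

The first lemma shows that the defect fraction $p$ cannot be improved.

**Lemma S3.** *For any joint law with uniform marginals, any real $x$ and any $r>0$,*

$$
\Pr(|\varepsilon-x|>r)\ge p-4r/W .
$$

*Proof.* Write

$$
\varepsilon=\max(u,v)-\frac{|u-v|}2+\sqrt{t^2+\frac{(u-v)^2}4}.
$$

The sum of the last two terms decreases from $t$ to $E_0-W/2$ as $|u-v|$ increases from $0$ to $W$. Its range has length $(1-p)W/2$.

The event $|\varepsilon-x|\le r$ therefore confines $\max(u,v)$ to a fixed interval of length $(1-p)W/2+2r$. At least one of $u,v$ must lie in that interval. This has probability at most $1-p+4r/W$. ∎

The second lemma shows that no spatial arrangement of the barriers removes their logarithmic cost. It uses a finite-chain form of a standard identity from Kotani theory [17].

**Lemma S4.** *For any real sequence $\varepsilon_j$ and $\eta\le|\mathrm{Im}\,E|\le1$,*

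$$
L_N(E)\ge\frac1N\sum_{j=1}^N\ln^+\frac{|E-\varepsilon_j|}C-\frac CN ,
$$

*where $\ln^+=\max(\ln,0)$.*

*Proof.* By conjugation, take $\mathrm{Im}\,E>0$. We have $\det(E-H_{\rm A})=\prod_jd_j$, where $d_1=E-\varepsilon_1$ and $d_{j+1}=E-\varepsilon_{j+1}-h^2/d_j$. The imaginary parts $\omega_j=\mathrm{Im}\,d_j$ satisfy

$$
\omega_{j+1}=\mathrm{Im}\,E+\frac{h^2\omega_j}{|d_j|^2},
$$

and we use this relation to define $\omega_{N+1}$. It follows that $\eta\le\omega_j\le\Omega\equiv1+h^2/\eta$, and that

$$
\frac{|d_j|^2}{h^2}\,\frac{\omega_{j+1}}{\omega_j}=1+\frac{\mathrm{Im}\,E\,|d_j|^2}{h^2\omega_j}.
$$

Taking logarithms and summing gives

$$
2NL_N(E)\ge\sum_j\ln\Big(1+\frac{\eta|d_j|^2}{h^2\Omega}\Big)-\ln\frac\Omega\eta .
$$

Since $|d_j|\ge|E-\varepsilon_j|-h^2/\eta$, each summand is at least $2\ln^+(|E-\varepsilon_j|/C)$. ∎

*Proof of Theorem 3.* Suppose that a point gap of radius $\eta$ exists. The site averages below are uniformly Lipschitz in the energy, which ranges over a compact set. By the ergodic theorem, they converge almost surely and uniformly in the energy. The position of the gap may therefore depend on $N$ and on the realization.

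*Case 1: $\delta\le\delta_0$.* By band symmetry, take the gap in the upper band. It contains a point $E$ with $\eta\le|\mathrm{Im}\,E|\le1$. Proposition S1(b) forces

$$
L_N(E)\le g+C(\sqrt{\delta_0}+1/N).
$$

Choose $\delta_0$ so small that $g+C\sqrt{\delta_0}<1/(4\tau)$.

On the other hand, Lemmas S3 and S4 with $r=W/\ln^2W$ give

$$
L_N(E)\ge\Big(p-\frac4{\ln^2W}\Big)\ln\frac{W}{C\ln^2W}-o_N(1),
$$

where $o_N(1)\to0$ as $N\to\infty$. The function $p$ decreases with $t$. Thus $t\le\tau W\ln W$ implies $p\ge[1-o(1)]/(4\tau\ln W)$. The lower bound is at least $1/(4\tau)-o(1)$, which is a contradiction for large $W$ and $N$.

*Case 2: $\delta>\delta_0$.* Let $E$ be the center of the gap, and put $x=\mathrm{Re}\,E$ and $E'=x+2i$. Every eigenvalue $E_n$ of $H(e^{i\theta})$ satisfies $|E_n-E|\ge\eta$. Hence

$$
|E_n-E'|\le(1+3/\eta)|E_n-E| .
$$

Also $\|(R_j-E')^{-1}\|\le1/2$, while the hopping has norm at most $1$. This gives

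$$
|\det[H(e^{i\theta})-E']|\ge2^{-2N}\prod_{j,\pm}|\varepsilon_j^\pm-E'| .
$$

Combining the two bounds, at energy $E$ we have

$$
F(0)\ge\sum_\pm\mathbb E\ln|\varepsilon^\pm-E'|-C-o_N(1).\tag{S14}
$$

Both logarithms are positive. The larger distance is at least $\|R-x\|\ge|u-x|$, and $\mathbb E\ln|u-x|\ge\ln(W/2)-1$.

For the smaller distance, there is $c>0$, depending only on $\delta_0$, such that

$$
\Pr\Big(\min_\pm|\varepsilon^\pm-x|>cW\Big)\ge c .\tag{S15}
$$

To see this, suppose otherwise and rescale to $W=1$. The parameters $t,x$ are bounded, and the joint laws form a weakly compact set. A subsequence converges to a law with uniform marginals that is supported on $(u-x)(v-x)=t^2$.

If $t=0$, this set has probability zero. If $t>0$, then $v=x+t^2/(u-x)$ is an injective function of $u$. It can preserve the uniform law only if $t^2/(u-x)^2=1$ almost everywhere, which is impossible. This proves Eq. (S15).

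Equations (S14) and (S15) give $F(0)\ge(1+c)\ln W-C-o_N(1)$. This contradicts Eq. (S3) for large $W$ and $N$. ∎

Finally, suppose only that $u_j,v_j\in[-W/2,W/2]$ have densities at most $Q/W$, for a fixed $Q\geq1$. With probability at least $1/2$, both $|u-x|$ and $|v-x|$ exceed $W/(8Q)$. For $t\le W/(16Q)$, both rung eigenvalues are then at least $W/(16Q)$ from $x$. This replaces Eq. (S15), and $\mathbb E\ln|u-x|\ge\ln W-C$ still holds. Case 2 therefore excludes a point gap of any fixed radius at large $W$. The linear threshold in the last part of Theorem 2 thus has the optimal order.
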